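\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ga}{\alpha}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
\newcommand{\gk}{\kappa}
\newcommand{\gth}{\theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\GO}{\Omega}
\newcommand{\po}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{proba}{Problem A}
\newtheorem*{probb}{Problem B}
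\newtheorem*{probl}{Problem L}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Local stability of direct Mach configurations]
{A short proof of the local stability of direct Mach configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Deng and You proved that a direct Mach configuration with subsonic
downstream flow and transversal shock polars is locally stable for the
two-dimensional steady Euler equations. We give a simpler proof of their
theorem, with the same weighted estimates. Each streamline is labelled by
the abscissa of the point where it crosses a shock. This fixes both shocks
and the slip line, solves the transport equations, and leaves one
first-order elliptic system on a triangle. The linearized system is
inverted by the Lax--Milgram lemma, and one energy inequality controls all
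the corners. The contraction principle then gives existence and uniqueness
together. In particular, uniqueness holds for $C^{2,\alpha}$ incoming
flows, without the $C^{3,\alpha}$ assumption made before.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In the reflection pattern observed by Mach and analyzed by von Neumann
\cite{vonNeumann}, an incident shock, a reflected shock and a Mach stem
meet at one point, from which a slip line also issues. Piecewise constant
flows of this type are obtained by intersecting two shock polars; see
Courant and Friedrichs \cite{CF}. The stability problem asks whether the
pattern survives when the incoming flow is no longer piecewise constant.

The study of this problem for the steady Euler system began with Shuxing
Chen \cite{ChenSX}, who used Lagrangian coordinates to straighten the slip
line. For uniform incoming flows, Fang, Liu and Yuan \cite{FLY} proved a
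uniqueness theorem for the flat configuration with no smallness
assumption. Recently Chen, Deng and You \cite[Theorem 1.1]{CDY} proved
local stability on a truncated domain, in spaces that allow singular
derivatives at the corners, and with an exit condition that all nearby
constant configurations satisfy. They straighten the shocks by a second
change of variables, solve a Dirichlet--oblique problem by barriers,
Perron's method and the transmission estimates of \cite{ChenDeng}, and
apply the Schauder fixed point theorem. Uniqueness takes a separate
argument and one more derivative of the incoming flow. Our purpose is to
prove their theorem without these steps. We first recall its setting.

For a polytropic gas with exponent $\gc>1$, the steady Euler equations for
$U=(\rho,u_1,u_2,p)$ are
\begin{equation}\label{Euler}
\dv(\rho\uu)=0,\qquad \dv(\rho\uu\otimes\uu)+\nabla p=0,\qquad
\dv(\rho\uu\BB)=0,
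\end{equation}
where $\uu=(u_1,u_2)$. Here and below,
\[
\BB=\frac{|\uu|^2}{2}+\frac{\gc p}{(\gc-1)\rho},\qquad
\CA=\frac{p}{\rho^\gc},\qquad w=\frac{u_2}{u_1},\qquad
M=\frac{|\uu|}{\sqrt{\gc p/\rho}}
\]
are the Bernoulli quantity, the entropy quantity, the flow direction and
the Mach number. We also write $\CU=(\rho,u_1,w,p)$.

{\bf Jump conditions.} Across a curve with unit normal $\nn$, the
Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[\rho\uu\cdot\nn]=0,\qquad [\rho(\uu\cdot\nn)\uu+p\nn]=0,\qquad
[\rho(\uu\cdot\nn)\BB]=0.
\end{equation}
At a shock the gas crosses the curve and its pressure increases. At a slip
line, $\uu\cdot\nn=0$ on both sides and $[p]=0$.

{\bf The background configuration.} Fix a piecewise constant direct Mach
configuration with triple point at the origin $O$ and slip line along the
positive $x_1$-axis. The reflected shock is $x_2=k^+x_1$ and the Mach stem
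is $x_2=k^-x_1$, with $k^-<0<k^+$. These shocks connect supersonic states
$U_0^{I\pm}$ to downstream states $U_0^\pm$, for which $w_0^\pm=0$,
$u_{10}^\pm>0$ and $p_0^\pm=p_0$. In the $(w,p)$-plane, let $(1,\tau^\pm)$
be normal at $(0,p_0)$ to the shock polar of $U_0^{I\pm}$. We assume
\begin{gather}
M_0^+<1,\qquad M_0^-<1,\label{subsonic}\\
\tau^+\ne\tau^-.\tag{TC}\label{TC}
\end{gather}
Fix $l>0$ and put $\Xi=\{U_0^{I\pm},U_0^\pm,l\}$. The incoming flows
$U^{I\pm}$ are supersonic solutions of \eqref{Euler} in the triangles
\[
\GO_0^{I\pm}=\{\xx:\ 0<x_1<l,\ \tfrac12<x_2/(k^\pm x_1)<2\},
\]
and the size of the perturbation is
\[
\ve:=\sum_\pm\|U^{I\pm}-U_0^{I\pm}\|_{2,\ga;\GO_0^{I\pm}}.
\]
The unknown shocks $S^\pm$ and slip line $\Gamma$ are the graphs over
$(0,l)$ of functions $s^\pm$ and $\zeta$ that vanish at $0$. Let $\GO^\pm$
be the region between $\Gamma$ and $S^\pm$, and let
$\GO=\GO^+\cup\GO^-$. The curves $S^\pm$ and $\Gamma$ end at points
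$P^\pm$ and $P^0$ of the line $x_1=l$. The exit $\LL$ is the segment from
$P^-$ to $P^+$.

\begin{proba}
Find $S^\pm\subset\GO_0^{I\pm}$, $\Gamma$, and solutions $U^\pm$ of
\eqref{Euler} in $\GO^\pm$, all close to the background, such that $S^\pm$
is a shock from $U^{I\pm}$ to $U^\pm$, $\Gamma$ is a slip line, and
\begin{equation}\label{exit}
\po_{x_2}(w+\tau^-p)=0\quad\text{on }\LL.
\end{equation}
\end{proba}

{\bf Weighted norms.} We call $O,P^0,P^+,P^-$ the vertices, and set
\[
r=\dist(\,\cdot\,,\{O,P^0,P^+,P^-\}),\qquad
d=\dist(\,\cdot\,,\Gamma\cup\{P^+,P^-\})\le r.
\]
For $\varrho\in\{r,d\}$ and a product $\omega$ of powers of $r$ and
$\varrho$, let
\begin{equation}\label{def-norm}
|f|_{\omega;\varrho}=\sup_{\xx}\frac{|f(\xx)|}{\omega(\xx)}
+\sup_{0<|\xx-\xx'|\le\varrho(\xx)/2}
\frac{\varrho(\xx)^\ga}{\omega(\xx)}\,
\frac{|f(\xx)-f(\xx')|}{|\xx-\xx'|^\ga}.
\end{equation}
Derivatives and H\"older quotients are always taken on each side of the
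slip line separately. On the interval $(0,l)$ we use \eqref{def-norm} with
$r(x)=\min(x,l-x)$. Define
\begin{align*}
\|f\|_{X^k}&=\sup|f|+\sum_{j=1}^k|D^jf|_{r^{\ga-j};r},\\
\|\CU\|^*_\GO&=\sup_\GO\big(|\CU|+r^{1-\ga}|D(w,p)|
 +d^{1-\ga}|D(\rho,u_1)|\big)\\
&\quad+|D^2(w,p)|_{r^{-1}d^{\ga-1};d}+|D^2(\rho,u_1)|_{d^{\ga-2};d}.
\end{align*}

\begin{theorem}\label{thm1}
Assume \eqref{subsonic} and \eqref{TC}. There is $\ga_0\in(0,1)$,
depending only on $\Xi$, such that for each $\ga\in(0,\ga_0)$ the
following holds with positive constants $\ve_0,\gd_0,C$ depending only on
$\Xi$ and $\ga$. If $\ve\le\ve_0$, then {\bf Problem A} has a solution
with
\begin{equation}\label{est-main}
\|\CU-\CU_0\|^*_\GO+\sum_\pm\|(s^\pm)'-k^\pm\|_{X^2}
+\|\zeta'\|_{X^1}\le C\ve.
\end{equation}
It is the only solution with
\begin{equation}\label{class}
\|\CU-\CU_0\|^*_\GO+\sum_\pm\sup|(s^\pm)'-k^\pm|\le\gd_0.
\end{equation}
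\end{theorem}

\begin{remark}[Comparison with \cite{CDY}]
The weights in \cite{CDY} are products of powers of the distances to
$\Gamma$, to $\{O,P^0\}$ and to $P^\pm$. Since $P^\pm$ stays away from
$\Gamma$, they are comparable to ours. H\"older quotients are taken there
over all pairs of points, with the smaller weight, but the pairs omitted
in \eqref{def-norm} are controlled by its first supremum. So the three
terms in \eqref{est-main} are equivalent to the norms
\[
\|\CU-\CU_0\|^*_\GO,\qquad
\|s^\pm-k^\pm x_1\|^{(-1-\ga;\{0,l\})}_{3,\ga;(0,l)},\qquad
\|\zeta\|^{(-1-\ga;\{0,l\})}_{2,\ga;(0,l)}
\]
of that paper. Uniqueness is proved there for incoming flows that are
small in $C^{3,\ga}$, among solutions that are comparably small. Such
solutions satisfy \eqref{class}. Thus Theorem~\ref{thm1} contains
\cite[Theorem 1.1]{CDY}.
\end{remark}

The proof has three ingredients. First, we label each streamline by the
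signed abscissa $t$ of the point where it crosses a shock. The unknown
domain becomes the triangle $|t|<x_1<l$, and the transported quantities
become explicit functions of the shock data at $t$. Only the given
incoming flow is composed with an unknown function, which is why a
contraction argument works. Second, we keep the linearized problem as a
first-order system and solve it in $H^1$. Applied to a cut-off solution,
the $H^1$ estimate gives decay at every vertex. Third, the fixed point is
found in a space with only one derivative. Second derivatives are
estimated afterwards, by applying the same linear estimate to a difference
quotient. The only elliptic regularity result we quote is the $C^{1,\ga}$
estimate for Poisson's equation.

Several ideas come from earlier work. We follow \cite{ChenSX,FLY,CDY} in
using a Lagrangian system for $(w,p)$, and \cite{CF,FLY} in parametrizing
shocks by the pressure. From \cite{CDY} we take the unknowns
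$w+\tau^\pm p$ and the observation that $w+\tau^-p$ solves one
divergence-form equation across the slip line. Labelling a streamline by
its crossing point is an old device of shock layer theory (see \cite{HP}).
Reductions of transonic shock problems to nonlocal elliptic systems appear
in Li, Xin and Yin \cite{LXY}. The argument at the vertices is Widman's
hole filling \cite{Widman}, a variant of a method of Morrey. Reflection at
an interface and difference quotients are standard tools.

Section~\ref{sec-lagrange} reduces Problem A to a problem on a triangle,
and Section~\ref{sec-linear} separates its linear part. The linear problem
is solved in Section~\ref{sec-mbvp}. Theorem~\ref{thm1} is proved in
Section~\ref{sec-mach}.

\section{Reformulation of {\bf Problem A} on a fixed triangle}
\label{sec-lagrange}

From now on $c,C>0$ depend only on $\Xi$ and $\ga$, the number $\gd>0$ is
small, and $\ve\le\gd$. We drop the index $\pm$ when both sides are
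treated alike. With $\zz=(x,t)$, let
\[
\DD=\{|t|<x<l\},\qquad \DD^\pm=\DD\cap\{\pm t>0\},\qquad
\II=\DD\cap\{t=0\}.
\]
The sides of $\DD$ are $\Sigma^\pm$, where $t=\pm x$, and $\Lambda$, where
$x=l$. Its \emph{edges} are $\Sigma^\pm$, $\II$ and the two halves of
$\Lambda$. We define $r$, $d$ and the norms on $\DD$ as before, with $\II$
in place of $\Gamma$ and with $P^0=(l,0)$, $P^\pm=(l,\pm l)$.

We use three elementary facts, on $\DD$ and on $\GO$.
\begin{enumerate}
\item[(N1)] Replacing $\varrho/2$ in \eqref{def-norm} by a smaller
multiple of $\varrho$ gives an equivalent norm. Hence a bi-Lipschitz map
that respects the vertices and the slip line changes
$|f|_{\omega;\varrho}$ by a bounded factor.
\item[(N2)] We have
$|fg|_{\omega\omega';\varrho}\le C|f|_{\omega;\varrho}|g|_{\omega';\varrho}$,
\ $|f|_{1;\varrho}\le C\|f\|_{0,\ga}$, and
$|f|_{\omega;d}\le|f|_{\omega;r}$.
\item[(N3)] If $f$ is locally Lipschitz and $|Df|\le\gk d^{\ga-1}$, then
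its $C^\ga$ seminorm on each side is at most $C\gk$.
\end{enumerate}
To see (N3) on a triangle, take two points at distance $h$, move both
toward the centroid by a distance comparable to $h$, join them, and
integrate along the three segments. Under \eqref{class}, the regions
$\GO^\pm$ are uniformly bi-Lipschitz images of triangles, so (N3) holds
there too.

Let $X$ be the Banach space of continuous functions on $\overline\DD$, or
on $[0,l]$, with finite $X^1$ norm. By (N2) and (N3), $X$ is an algebra
that embeds in $C^\ga$ and is preserved by composition with smooth
functions. Restriction to $\Sigma^\pm$ or to $\II$ is bounded in the norm
of $X$. Our only unknown will be
\[
v=(w,p-p_0)^\top\in X.
\]

\begin{lemma}\label{lem-RH}
For each shock there are smooth functions $K,W,H$ of
$\gth=(q,\eta)\in\R\times\R^4$, defined near $0$, with the following
property. If the states $U^I,U$ and the slope $s'$ are near their
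background values, then \eqref{RH} is equivalent to
\begin{equation}\label{polar}
s'=K(\gth),\qquad w=W(\gth),\qquad(\rho,u_1)=H(\gth),
\end{equation}
where $\gth=(p-p_0,U^I-U_0^I)$. Moreover, $W^\pm(0)=0$ and
$W^\pm_q(0)=-\tau^\pm$.
\end{lemma}

\begin{proof}
Let $\nn$ point downstream and put $j=\rho^I\uu^I\cdot\nn>0$. Since
$p>p^I$, conditions \eqref{RH} are equivalent to the usual relations
\begin{gather*}
\uu=\uu^I-\frac{p-p^I}{j}\,\nn,\qquad
\frac1\rho=\frac1{\rho^I}-\frac{p-p^I}{j^2},\\
2j^2=\rho^I\big((\gc+1)p+(\gc-1)p^I\big).
\end{gather*}
Up to sign, the derivative of $j$ with respect to the angle of $\nn$ is
$\rho^I$ times the tangential velocity. That velocity does not jump, and
at the background it equals $u_{10}/\sqrt{1+k^2}\ne0$. So the last
relation determines $\nn$ as a smooth function of $(p,U^I)$, and the other
two then determine $\uu$ and $\rho$. Near $(0,p_0)$ the background polar
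is the graph $w=W(p-p_0,0)$, whose normal is $(1,-W_q(0))$.
\end{proof}

The first relation in \eqref{polar} recovers the shocks from $v$. For
$0\le x\le l$, set $\gth^\pm=(q^\pm,\eta^\pm)$, where
\[
q^\pm(x)=p(x,\pm x)-p_0,\qquad
\eta^\pm(x)=U^{I\pm}(x,s^\pm(x))-U_0^{I\pm},
\]
and consider on each side the ordinary differential equation
\begin{equation}\label{ode}
s'(x)=K(\gth(x)),\qquad s(0)=0.
\end{equation}

\begin{lemma}\label{lem-shock}
If $\|v\|_X\le\gd$, then \eqref{ode} has exactly one solution whose graph
lies in $\GO_0^I$. If $\tilde\eta$ corresponds to another $\tilde v$ with
$\|\tilde v\|_X\le\gd$, then
\begin{equation}\label{est-eta}
\|\eta\|_X+\|\eta'\|_X\le C\ve,\qquad
\|\eta-\tilde\eta\|_X\le C\ve\|v-\tilde v\|_X.
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{ode} differs from $k$ by at most $|k|/4$ and is
Lipschitz in $s$. So the Picard iterates stay in $\GO_0^I$ and converge to
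the unique solution. Since $q$ is $C^\ga$ and $\eta$ is Lipschitz,
$\|s\|_{1,\ga}\le C$. Therefore $U^I-U_0^I$ and $DU^I$ have $C^{1,\ga}$
norm at most $C\ve$ along the graph of any convex combination of $s$ and
$\tilde s$. This bounds in turn $\eta$, $s'=K(\gth)$ and
$\eta'=U^I_{x_1}+U^I_{x_2}s'$ in $X$. The mean value formula and
\eqref{ode} also give
\[
\|\eta-\tilde\eta\|_{1,\ga}\le C\ve\|s-\tilde s\|_{1,\ga}
\le C\ve\big(\|v-\tilde v\|_X+\|\eta-\tilde\eta\|_{0,\ga}\big),
\]
and the last term can be absorbed.
\end{proof}

On $\DD^\pm$, the symbol $\gth$ will mean $\gth^\pm(|t|)$, which does not
depend on $x$. Let $\CA(\gth)$, $\BB(\gth)$ and $m(\gth)$ be the values of
$\CA$, $\BB$ and $\rho u_1|s'-w|$ given by \eqref{polar}. Define smooth
functions of $(v,\gth)$ near $0$ by
\begin{gather}
\rho=\Big(\frac{p}{\CA(\gth)}\Big)^{1/\gc},\qquad
u_1=\bigg(\frac{2\BB(\gth)-\frac{2\gc p}{(\gc-1)\rho}}{1+w^2}\bigg)^{1/2},
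\label{state}\\
N(v,\gth)=m(\gth)\,\frac{\po}{\po v}
\begin{pmatrix}1/(\rho u_1)\\-u_1w\end{pmatrix}.\label{def-N}
\end{gather}
Let $T^\pm$ be the row vector $(1,\tau^\pm)$.

\begin{probb}
Find $v\in X$, with $\|v\|_X\le\gd$, such that
\[
v_t=N(v,\gth)v_x\ \text{ in }\DD^\pm,\qquad
w=W^\pm(\gth)\ \text{ on }\Sigma^\pm,
\]
and $T^-v$ is constant on $\Lambda$.
\end{probb}

\begin{proposition}\label{prop-equiv}
{\rm(a)} Let $v$ solve {\bf Problem B}, and put
\begin{equation}\label{def-Y}
\Phi(x,t)=(x,Y(x,t)),\qquad
Y(x,t)=s^\pm(|t|)+\int_{|t|}^xw(\xi,t)\,d\xi\quad(\pm t\ge0).
\end{equation}
Then $\Phi$ is uniformly bi-Lipschitz, and
\begin{equation}\label{DY}
Y_x=w,\qquad Y_t=\frac{m}{\rho u_1}.
\end{equation}
It carries $(\rho,u_1,w,p)$ to a solution of {\bf Problem A} with shocks
$s^\pm$ and slip line $\zeta=Y(\cdot,0)$.

{\rm(b)} If $\gd_0$ is small relative to $\gd$, every solution of
{\bf Problem A} that satisfies \eqref{class} arises in this way.
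\end{proposition}

\begin{proof}
In any $C^1$ coordinates of the form \eqref{def-Y}, we have
\[
\uu\cdot\nabla=u_1\po_x,\qquad\po_{x_2}=Y_t^{-1}\po_t,\qquad
\dv(\rho\uu)=Y_t^{-1}(\rho u_1Y_t)_x.
\]
For a $C^1$ flow with $u_1>0$, the first momentum equation may be replaced
by $\uu\cdot\nabla\CA=0$. So \eqref{Euler} is equivalent to
\begin{equation}\label{Euler2}
\CA_x=\BB_x=(\rho u_1Y_t)_x=0,\qquad p_t=-\rho u_1Y_t\,(u_1w)_x.
\end{equation}
Differentiating \eqref{def-Y} also gives
\begin{equation}\label{Yt}
(Y_t)_x=w_t\ \text{ in }\DD^\pm,\qquad
Y_t=\pm(s'-w)=|s'-w|\ \text{ on }\Sigma^\pm.
\end{equation}

(a) On $\Sigma^\pm$ we have $w=W(\gth)$, so \eqref{state} returns
$(\rho,u_1)=H(\gth)$. Thus \eqref{polar} holds, and $Y_t=m/(\rho u_1)$ on
$\Sigma^\pm$. The first row of the system is $w_t=(m/(\rho u_1))_x$, so
\eqref{Yt} gives \eqref{DY} throughout $\DD^\pm$. Together with the second
row and \eqref{state}, this gives \eqref{Euler2}. The function $Y$ is
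continuous on $\overline\DD$, with $|DY|\le C$ and $Y_t\ge c$. Hence $\Phi$
is bi-Lipschitz and maps $\DD^\pm$ onto $\GO^\pm$. The curve $\Gamma$ is a
slip line because $\zeta'=w(\cdot,0)$ and $v$ is continuous. The
inequality $p>p^I$ persists from the background, and \eqref{exit} is the
condition on $\Lambda$.

(b) By (N3), $U$ is bounded in $C^\ga$ on each side. The stream function
$\psi$, defined by $\nabla\psi=(-\rho u_2,\rho u_1)$ and $\psi(O)=0$, is
therefore bounded in $C^{1,\ga}$ on each side. It vanishes on $\Gamma$.
For $\pm t\in[0,l]$ put $\Psi(t)=\psi(|t|,s^\pm(|t|))$, so that
$\Psi'=\rho u_1|s'-w|\ge c$. Then $\xx\mapsto(x_1,\Psi^{-1}(\psi(\xx)))$
is a $C^{1,\ga}$ diffeomorphism of $\overline{\GO^\pm}$ onto
$\overline{\DD^\pm}$, with uniform bounds, and its inverse has the form
\eqref{def-Y}.

Lemma~\ref{lem-RH} gives \eqref{ode} and $w=W(\gth)$ on $\Sigma^\pm$. By
\eqref{Euler2} and \eqref{Yt}, the quantities $\CA$, $\BB$ and
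$\rho u_1Y_t$ equal $\CA(\gth)$, $\BB(\gth)$ and $m(\gth)$. This gives
\eqref{state} and then $v_t=Nv_x$. The slip conditions make $v$
continuous, and so $T^-v$ is constant on $\Lambda$ by \eqref{exit}.

It remains to bound $v$. In physical coordinates, \eqref{class} gives
$|D(rDv)|\le C\gd_0d^{\ga-1}$. Applying (N3) to $rDv$, we get
$|Dv|_{r^{\ga-1};r}\le C\gd_0$ on $\GO$. By (N1), (N2) and the chain rule,
$\|v\|_X\le C\gd_0\le\gd$ on $\DD$.
\end{proof}

The existence and uniqueness assertions of Theorem~\ref{thm1} are thus
reduced to the following statement.

\begin{theorem}\label{thm2}
There is $\ga_0=\ga_0(\Xi)\in(0,1)$ such that, for each $\ga\in(0,\ga_0)$,
one can choose $\gd,\ve_0>0$ so that {\bf Problem B} has exactly one
solution whenever $\ve\le\ve_0$. This solution satisfies
$\|v\|_X\le C\ve$.
\end{theorem}

\section{Linearization}\label{sec-linear}

At $(v,\gth)=0$, formula \eqref{state} gives $\po_w\rho=\po_wu_1=0$,
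$\po_p\rho=M_0^2/u_{10}^2$ and $\po_pu_1=-1/(\rho_0u_{10})$. Also
$m(0)=\rho_0u_{10}|k|$. Hence
\begin{equation}\label{def-N0}
N_0:=N(0,0)=\begin{pmatrix}0&a\\-b&0\end{pmatrix},\qquad
a=\frac{|k|(1-M_0^2)}{\rho_0u_{10}^2},\qquad b=|k|\rho_0u_{10}^2.
\end{equation}
The coefficients $a,b$ are constant on each of $\DD^\pm$, and they are
positive by \eqref{subsonic}. In particular, $N_0$ has no real eigenvalue.

Put $Lv=v_t-N_0v_x$ and $G^\pm(\gth)=W^\pm(\gth)+\tau^\pm q$. The system
and the shock conditions of Problem B become
\begin{equation}\label{lin}
Lv=f(v):=(N(v,\gth)-N_0)v_x,\qquad
T^\pm v|_{\Sigma^\pm}=g^\pm(v):=G^\pm(\gth^\pm).
\end{equation}
Since $G(0)=G_q(0)=0$, we can write
\begin{equation}\label{G}
G(\gth)-G(\tilde\gth)=G_1\,(q-\tilde q)+G_2\,(\eta-\tilde\eta),
\end{equation}
where $G_1,G_2$ are smooth functions of $(\gth,\tilde\gth)$ and
$G_1(0,0)=0$. We measure right sides by $\|f\|_Z:=|f|_{r^{\ga-1};r}$.

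\begin{lemma}\label{lem-nonlinear}
We have $f(0)=0$ and $\|g^\pm(0)\|_X\le C\ve$. If
$\|v\|_X,\|\tilde v\|_X\le\gd$, then
\[
\|f(v)-f(\tilde v)\|_Z+\sum_\pm\|g^\pm(v)-g^\pm(\tilde v)\|_X
\le C\gd\|v-\tilde v\|_X.
\]
\end{lemma}

\begin{proof}
By \eqref{est-eta} and the embedding $X\subset C^\ga$,
\[
\|N(v,\gth)-N_0\|_{0,\ga}\le C\gd,\qquad
\|N(v,\gth)-N(\tilde v,\tilde\gth)\|_{0,\ga}\le C\|v-\tilde v\|_X.
\]
The bound for $f$ follows from (N2). The bounds for $g^\pm$ follow from
\eqref{G} and \eqref{est-eta}, since $\|G_1\|_X\le C\gd$ and
$\|G_2\|_X\le C$.
\end{proof}

\section{A first-order mixed boundary value problem}\label{sec-mbvp}

This section treats the following linear problem.

\begin{probl}
Given $f$ with $\|f\|_Z<\infty$ and $g^\pm\in X$, find $v\in X$ such that
$Lv=f$ in $\DD^\pm$, $T^\pm v=g^\pm$ on $\Sigma^\pm$, and $T^-v$ is
constant on $\Lambda$.
\end{probl}

By continuity at $P^-$, the constant must be $g^-(l)$.

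On a set of size $R$, we write $\|f\|'_{k,\ga}$ for the $C^{k,\ga}$ norm
of $f(R\,\cdot)$. We need one classical estimate. Let $Q_R\subset Q_{2R}$
be concentric discs or half discs. Suppose that $u\in H^1(Q_{2R})$ solves
$\Delta u=\dv F$ with $F\in C^\ga$, and that $u=0$ on the flat boundary,
if there is one. Then
\begin{equation}\label{Schauder}
\|Du\|'_{0,\ga;Q_R}\le
C\big(R^{-1}\|Du\|_{L^2(Q_{2R})}+\|F\|'_{0,\ga;Q_{2R}}\big).
\end{equation}
See \cite[Sections 4.5 and 8.11]{GT}. The supremum of $u$ that appears
there is bounded by \cite[Theorems 8.17 and 8.25]{GT} and Poincar\'e's
inequality, after subtracting the mean in the case of a disc.

\begin{proposition}\label{prop-linear}
There is $\ga_0=\ga_0(\Xi)\in(0,1)$ such that, for $0<\ga<\ga_0$,
{\bf Problem L} has exactly one solution, and
\begin{equation}\label{est-linear}
\|v\|_X\le C\big(\|f\|_Z+\|g^+\|_X+\|g^-\|_X\big).
\end{equation}
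\end{proposition}

\begin{proof}
{\bf Step 1. Removal of the boundary data.} The function
$\ell^\pm=(2x\pm t)/3$ equals $x$ on $\Sigma^\pm$. In $\DD$ it is
comparable to $|\zz|$, and $l-\ell^\pm$ is comparable to $|\zz-P^\pm|$.
Both are at least $cr$, so $\|g^\pm(\ell^\pm)\|_X\le C\|g^\pm\|_X$. By
\eqref{TC} we may define $\hat v$ by
\[
T^+\hat v=g^+(\ell^+),\qquad
T^-\hat v=g^-(l)+\frac{l-x}{l-\ell^-}\big(g^-(\ell^-)-g^-(l)\big).
\]
The $j$-th derivatives of the fraction are $O(|\zz-P^-|^{-j})$, and the
factor after it is at most $C\|g^-\|_X|\zz-P^-|^\ga$. Hence
$\|\hat v\|_X\le C\sum_\pm\|g^\pm\|_X$. The fraction equals $1$ on
$\Sigma^-$ and $0$ on $\Lambda$, so $\hat v$ satisfies all the boundary
conditions. After subtracting it, we may assume $g^\pm=0$. Put
$\gk=\|f\|_Z$.

\smallskip
{\bf Step 2. Solvability in $H^1$.} Write $\vf_1=T^+v$ and $\vf_2=T^-v$,
and let
\[
\HH=\{v\in H^1(\DD;\R^2):\ \vf_1=0\text{ on }\Sigma^+,\
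\vf_2=0\text{ on }\Sigma^-\cup\Lambda\}.
\]
We claim that $L:\HH\to L^2(\DD;\R^2)$ is an isomorphism, so that
\begin{equation}\label{energy}
\|Dv\|_{L^2}\le C\|Lv\|_{L^2}\qquad\text{for all }v\in\HH.
\end{equation}

We begin with linear algebra. For every nonzero row vector $T$,
\begin{equation}\label{algebra}
Dv\mapsto(D(Tv),Lv)\quad\text{is an invertible linear map of }\R^4.
\end{equation}
Indeed, if the image is zero, then $Tv_x=TN_0v_x=0$. As $N_0$ has no real
eigenvector, $v_x=0$, and then $v_t=0$. By \eqref{algebra} there are
matrices $A,E$, constant on each side of $\II$, such that
\[
\nabla^\perp\vf_1:=(\po_t\vf_1,-\po_x\vf_1)^\top=A\nabla\vf_2+E\,Lv
\]
for every $v$. By \eqref{TC}, the pair $(\nabla\vf_1,\nabla\vf_2)$ also
determines $Dv$, so $E$ is invertible. Given $\xi\ne0$, choose $Dv$ with
$\nabla\vf_2=\xi$ and $Lv=0$. Then $v_x\ne0$ and
\[
\xi\cdot A\xi=(\tau^+-\tau^-)(w_xp_t-w_tp_x)
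=(\tau^--\tau^+)(bw_x^2+ap_x^2).
\]
Thus $A$ is definite, with the same sign on both sides of $\II$.

Let $\HH_2$ be the space of $H^1(\DD)$ functions that vanish on
$\Sigma^-\cup\Lambda$. Let $\tilde\DD$ be the triangle obtained by
doubling $\DD$ across $\Sigma^+$. By even reflection, $\HH_2$ consists of
the restrictions of functions in $H_0^1(\tilde\DD)$. So an $L^2$ vector
field on $\DD$ is orthogonal to $\nabla\HH_2$ exactly when its extension
by zero is divergence free in $\tilde\DD$. Since $\tilde\DD$ is convex,
this happens exactly when the field equals $\nabla^\perp\vf_1$ for some
$\vf_1\in H^1(\DD)$ that vanishes on $\Sigma^+$, and this $\vf_1$ is
unique. Solving $Lv=f$ in $\HH$ is therefore equivalent to finding
$\vf_2\in\HH_2$ with
\[
\int_\DD(A\nabla\vf_2+Ef)\cdot\nabla\phi=0\qquad
\text{for all }\phi\in\HH_2.
\]
The Lax--Milgram lemma now proves the claim.

Since $r^{\ga-1}\in L^2$, we have $\|f\|_{L^2}\le C\gk$ and
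$X\subset H^1(\DD)$. This gives uniqueness for Problem L. It remains to
show that the solution $v\in\HH$ satisfies $\|v\|_X\le C\gk$.

\smallskip
{\bf Step 3. Decay at the vertices.} Let $P$ be a vertex and let
$R\le l/4$. Put
\[
J(R)=\int_{\DD\cap B_R(P)}|Dv|^2,\qquad
\DD_R=\DD\cap\big(B_{2R}(P)\setminus B_R(P)\big).
\]
Each $\vf_i$ is either required to vanish on a straight side of the
annular sector $\DD_R$, or subject to no boundary condition in
$B_{2R}(P)$. Let $c_i=0$ in the first case, and let $c_i$ be the mean of
$\vf_i$ over $\DD_R$ in the second. Define the constant vector $v_*$ by
$T^+v_*=c_1$ and $T^-v_*=c_2$. Poincar\'e's inequality gives
\[
\|v-v_*\|_{L^2(\DD_R)}\le CR\|Dv\|_{L^2(\DD_R)}.
\]
Take $\chi\in C_c^\infty(B_{2R}(P))$ with $0\le\chi\le1$, $\chi=1$ on
$B_R(P)$ and $|D\chi|\le2/R$. Then $\chi(v-v_*)\in\HH$, and \eqref{energy}
yields
\[
J(R)\le C_1\big(J(2R)-J(R)\big)+C\gk^2R^{2\ga},
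\]
where $C_1\ge1$ depends only on $\Xi$. Define $\ga_0$ by
$4^{-\ga_0}=C_1/(1+C_1)$. Adding $C_1J(R)$ to both sides, we find
\[
R^{-2\ga}J(R)\le4^{\ga-\ga_0}(2R)^{-2\ga}J(2R)+C\gk^2.
\]
Also $J\le C\gk^2$ by \eqref{energy}. For $\ga<\ga_0$, iteration gives
\begin{equation}\label{decay}
J(R)\le C\gk^2R^{2\ga}\qquad\text{for all }R>0.
\end{equation}

\smallskip
{\bf Step 4. H\"older estimates.} In this step we stretch $t$ by the
factor $\sqrt{ab}$ on each side of $\II$. This replaces $\DD$ by another
triangle, preserves the norms and \eqref{decay} up to constants, and makes
$ab=1$, so that $N_0^2=-I$. Applying $\po_t+N_0\po_x$ to $Lv=f$ now gives
\[
\Delta v=f_t+(N_0f)_x\qquad\text{in }\DD^\pm.
\]
Every $\zz\in\DD^\pm$ lies in a disc $B_{R/2}$, with $R$ comparable to
$r(\zz)$ and at most $r(\zz)/8$, such that the concentric disc $B_{2R}$
either meets no edge, or is centered on one edge and meets no other. On
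$B_{2R}\cap\DD$ we have, by \eqref{decay},
\[
R^{-1}\|Dv\|_{L^2}+\|f\|'_{0,\ga}\le C\gk R^{\ga-1}.
\]
We claim that $\|Dv\|'_{0,\ga}\le C\gk R^{\ga-1}$ on $B_R\cap\DD^\pm$.

For an interior disc, this is \eqref{Schauder}. For a disc centered on
$\po\DD$, apply \eqref{Schauder} to the function $\vf_i$ that vanishes
there, and use \eqref{algebra}. For a disc centered on $\II$, let
$\check v(x,t)=v(x,-t)$ and $\check f(x,t)=f(x,-t)$. Apply
\eqref{Schauder} on the upper half disc to $u=v-\check v$, which vanishes
on $\II$. Since
\[
u_x=v_x-\check v_x,\qquad u_t=N_0^+v_x+N_0^-\check v_x+f+\check f,
\]
and $\det(N_0^++N_0^-)=(a^++a^-)(b^++b^-)>0$, both $v_x$ and $\check v_x$
are linear combinations of $Du$, $f$ and $\check f$. The equation then
gives $v_t$ on both sides, and the claim follows.

By (N1), we conclude that $|Dv|_{r^{\ga-1};r}\le C\gk$. By (N3), $v$ is
H\"older continuous on each side, and its two traces on $\II$ agree
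because $v\in H^1(\DD)$. Finally, the boundary conditions give $v(O)=0$.
Hence $\|v\|_X\le C\gk$.
\end{proof}

\section{Solution of the Mach configuration problem}\label{sec-mach}

\begin{proof}[\bf Proof of Theorem~\ref{thm2}]
Take $\ga_0$ from Proposition~\ref{prop-linear}. For $\|v\|_X\le\gd$, let
$\mathcal Q(v)$ be the solution of Problem L with data $f(v)$ and
$g^\pm(v)$. By \eqref{est-linear} and Lemma~\ref{lem-nonlinear},
\[
\|\mathcal Q(0)\|_X\le C\ve,\qquad
\|\mathcal Q(v)-\mathcal Q(\tilde v)\|_X\le C\gd\|v-\tilde v\|_X.
\]
Fix $\gd$ with $C\gd\le\frac12$, and then $\ve_0\le\gd$ with
$C\ve_0\le\gd/2$. Then $\mathcal Q$ is a contraction of the ball
$\|v\|_X\le\gd$ into itself. By \eqref{lin}, its fixed point is the only
solution of Problem B, and it satisfies $\|v\|_X\le2C\ve$.
\end{proof}

It remains to estimate the second derivatives of this solution. Write
$V=(v,\gth)$. On $\DD$ the function $\min(|t|,l-|t|)$ is comparable to
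$d$. So Theorem~\ref{thm2} and \eqref{est-eta} give
\begin{equation}\label{est-V}
\|V\|_{0,\ga}+|Dv|_{r^{\ga-1};r}+|DV|_{d^{\ga-1};d}\le C\ve.
\end{equation}
Let $\zz^0\in\overline\DD$ be any point other than a vertex, and put
$R=c_0r(\zz^0)$. We fix $c_0\le\frac18$ so small that the disc $B_{4R}$
centered at $\zz^0$ always meets at most one edge. Let $e=(e_1,e_2)$ be a
unit vector along that edge, or $e=(1,0)$ if there is none.

\begin{lemma}\label{lem-tangent}
If $\ve_0$ is small, then $\|D\po_ev\|'_{0,\ga}\le C\ve R^{\ga-2}$ on
$B_R\cap\DD^\pm$.
\end{lemma}

\begin{proof}
If $B_{4R}$ meets $\II$, then $\po_e\gth=0$. Otherwise $d\ge R$ on
$B_{3R}$. In both cases \eqref{est-V} gives, with $N=N(v,\gth)$,
\begin{equation}\label{local}
\|Dv\|'_{0,\ga}+\|\po_eN\|'_{0,\ga}\le C\ve R^{\ga-1}
\qquad\text{on }B_{3R}\cap\DD^\pm.
\end{equation}
For $0<h<R$, let $\po^hv=(v(\cdot+he)-v)/h$. This is an average of
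translates of $\po_ev$, so $\po^hv$ and $\po^hN$ obey the bound
\eqref{local} on $B_{2R}\cap\DD^\pm$. Choose $\chi\in C_c^\infty(B_{2R})$
with $\chi=1$ on $B_R$ and $|D^j\chi|\le CR^{-j}$ for $j\le2$, and put
\[
\bar v=(\bar w,\bar p)^\top=R\chi\,\po^hv\in X.
\]
For functions supported in $B_{2R}$, the norms of $X$ and $Z$ are
comparable to $R^{-\ga}\|\cdot\|'_{1,\ga}$ and
$R^{1-\ga}\|\cdot\|'_{0,\ga}$. From $v_t=Nv_x$ we obtain
\[
L\bar v=(N-N_0)\bar v_x+R\chi\,(\po^hN)\,v_x(\cdot+he)
+R(\chi_tI-\chi_xN)\,\po^hv,
\]
and hence $\|L\bar v\|_Z\le C\ve\|\bar v\|_X+C\ve$.

On $\Lambda$ we have $T^-\bar v=0$. On $\Sigma^\pm$, either $\bar v=0$, or
$e$ is tangent to $\Sigma^\pm$ and \eqref{G} gives
\[
T^\pm\bar v=G_1\bar p+R\chi\,G_2\,\po^h\eta.
\]
Here $\|G_1\|'_{1,\ga}\le C\ve$ and $\|G_2\|'_{1,\ga}\le C$, while
$\|\po^h\eta\|'_{1,\ga}\le C\ve$ by \eqref{est-eta}. So
$\|T^\pm\bar v|_{\Sigma^\pm}\|_X\le C\ve\|\bar v\|_X+C\ve$.

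Now \eqref{est-linear} gives $\|\bar v\|_X\le C\ve\|\bar v\|_X+C\ve$. For
small $\ve_0$ it follows that $\|\bar v\|_X\le C\ve$, uniformly in $h$ and
$\zz^0$. Letting $h\to0$ proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm1}]
Existence, and uniqueness in the class \eqref{class}, follow from
Theorem~\ref{thm2} and Proposition~\ref{prop-equiv}. We prove
\eqref{est-main}, which also implies \eqref{class} when $\ve_0$ is small.

\emph{The free boundaries.} At points of $\Sigma^\pm$,
Lemma~\ref{lem-tangent} gives $\|q^\pm\|_{X^2}\le C\ve$. Together with
\eqref{est-eta}, this yields
\begin{equation}\label{est-theta}
\|\gth^\pm\|_{X^2}\le C\ve.
\end{equation}
The bounds for $s'=K(\gth)$ and $\zeta'=w(\cdot,0)$ follow.

\emph{The direction and the pressure.} Let $F(V)$ stand for various smooth
functions of $V$, so that $\|F(V)\|_{0,\ga}\le C$. By \eqref{DY}, physical
derivatives have the form $D_\xx=F(V)D$. By (N1), we may estimate them as
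functions on $\DD$. In particular, \eqref{est-V} bounds all terms of order
zero and one in $\|\CU-\CU_0\|_\GO^*$.

The system gives $\po_ev=(e_1I+e_2N)v_x$. This matrix is invertible,
uniformly in $e$, because $N$ is close to $N_0$. Hence $Dv=F(V)\po_ev$. On
each disc $B_R$ as above, both $D^2v$ and $D_\xx^2v$ are therefore sums of
terms $F(V)\,D\po_ev$ and $F(V)\,DV\,\po_ev$. By Lemma~\ref{lem-tangent}
and \eqref{est-V}, these terms carry the weights $r^{\ga-2}$ and
$d^{\ga-1}r^{\ga-1}$. Both weights are at most $Cr^{-1}d^{\ga-1}$, so (N1)
and (N2) give
\begin{equation}\label{est-D2}
|D^2v|_{r^{-1}d^{\ga-1};d}+|D_\xx^2v|_{r^{-1}d^{\ga-1};d}\le C\ve.
\end{equation}

\emph{The density and the velocity.} Since $d\le r$, estimates
\eqref{est-theta} and \eqref{est-D2} give $|D^2V|_{d^{\ga-2};d}\le C\ve$.
By \eqref{state}, $(\rho,u_1)$ is a smooth function of $V$. So
$D_\xx^2(\rho,u_1)$ is a sum of terms $F(V)\,D^2V$ and $F(V)\,DV\,DV$. As
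$d^{2\ga-2}\le Cd^{\ga-2}$, we obtain
$|D_\xx^2(\rho,u_1)|_{d^{\ga-2};d}\le C\ve$. This completes the proof of
\eqref{est-main}.
\end{proof}

\begin{thebibliography}{00}

\bibitem{ChenDeng} J. Chen and X. Deng,
Elliptic equations in divergence form with discontinuous coefficients in
domains with corners,
{\it Acta Math. Sci. Ser. B}, {\bf 44} (2024), 1903--1915.

\bibitem{CDY} J. Chen, X. Deng and X. You,
Local stability of direct Mach configurations,
preprint, arXiv:2609.35365 (2026).

\bibitem{ChenSX} S.-X. Chen,
Stability of a Mach configuration,
{\it Comm. Pure Appl. Math.}, {\bf 59} (2006), 1--35.

\bibitem{CF} R. Courant and K. O. Friedrichs,
{\it Supersonic Flow and Shock Waves},
Interscience Publishers, New York, 1948.

\bibitem{FLY} B. Fang, L. Liu and H. Yuan,
Global uniqueness of transonic shocks in two-dimensional steady
compressible Euler flows,
{\it Arch. Ration. Mech. Anal.}, {\bf 207} (2013), 317--345.

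\bibitem{GT} D. Gilbarg and N. S. Trudinger,
{\it Elliptic Partial Differential Equations of Second Order},
2nd ed., Springer-Verlag, Berlin, 1983.

\bibitem{HP} W. D. Hayes and R. F. Probstein,
{\it Hypersonic Flow Theory},
Academic Press, New York, 1959.

\bibitem{LXY} J. Li, Z. Xin and H. Yin,
Transonic shocks for the full compressible Euler system in a general
two-dimensional de Laval nozzle,
{\it Arch. Ration. Mech. Anal.}, {\bf 207} (2013), 533--581.

\bibitem{vonNeumann} J. von Neumann,
Oblique reflection of shocks, in: {\it Collected Works}, Vol. 6,
Pergamon Press, Oxford, 1963, 238--299.

\bibitem{Widman} K.-O. Widman,
H\"older continuity of solutions of elliptic systems,
{\it Manuscripta Math.}, {\bf 5} (1971), 299--308.

\end{thebibliography}
\end{document}
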